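# An elementary proof of the classification of linear masses for asymptotically hyperbolic metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortier, Dahl and Gicquaud proved that the linear masses at infinity of asymptotically hyperbolic metrics form two families, described by wave-harmonic polynomials and by polynomial Weyl tensors. We give a short self-contained proof, which is the same in every dimension $n\ge3$. A mass is dual to a finite-dimensional space of tensors on the sphere. In stereographic coordinates this space contains one of two explicit constant tensors, and a single inversion determines the possible decay rates. The same observation shows that the target representations are irreducible.

## 1. Introduction

### 1.1. Background

The leading term in the deviation of an asymptotically hyperbolic metric from the hyperbolic metric carries geometric information. Its best known manifestation is the mass vector of Wang [11] and Chruściel–Herzlich [3]. This vector depends on the chart at infinity only through a Lorentz transformation. The underlying reason, found by Chruściel and Nagy [4], is that a change of chart is a hyperbolic isometry up to a decaying correction.

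Cortier, Dahl and Gicquaud [5] determined, for every decay rate, all quantities that are linear in the leading term and enjoy this covariance. Their proof differentiates the covariance condition and solves the resulting equations by highest weight theory, with separate discussions of the low dimensions. To identify the second family of representations, they construct a metric potential for a Weyl tensor, fix a gauge, and decompose a tensor product. The preliminary reduction uses jets of metrics, a gauge obtained from a nonlinear first order equation, and the theory of essential sets.

The proof given here needs none of these tools, and it quotes no lemma from [5].

### 1.2. Statement of results

Throughout, $n\ge3$ and $k\ge1$ are integers. We write $G_k$ for the germs at infinity of metrics that decay to the hyperbolic metric at order $k$. Each $g\in G_k$ has a *mass aspect tensor* $m(g)$, a symmetric 2-tensor on the round sphere $(\mathbb S^{n-1},\sigma)$. A *linear mass* is a continuous linear function of $m(g)$ that takes values in a finite-dimensional representation $V$ of the orthochronous Lorentz group $O_\uparrow(n,1)$ and is equivariant under changes of chart. Section 2 gives the precise definitions.

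Two families of representations occur. Both consist of polynomial objects on Minkowski space $(\mathbb R^{n,1},\eta)$.

- $\mathcal H_l$ is the space of homogeneous polynomials $P$ of degree $l$ with $\Box P=0$.
- $\mathcal W_l$ is the space of covariant 4-tensors $W$ with homogeneous polynomial coefficients of degree $l$ such that
$$W_{\mu\nu\alpha\beta}=-W_{\nu\mu\alpha\beta}=W_{\alpha\beta\mu\nu},\qquad \eta^{\mu\alpha}W_{\mu\nu\alpha\beta}=0,\qquad W_{[\mu\nu\alpha]\beta}=0,\qquad \partial_{[\lambda}W_{\mu\nu]\alpha\beta}=0.$$

Scalars may be real or complex. If $V$ is complex, then $\mathcal H_l$, $\mathcal W_l$ and the tensors paired with $m(g)$ have complex coefficients. For $x\in\mathbb S^{n-1}$ we set $e_+=e_+(x)=(1,x)\in\mathbb R^{n,1}$.

**Theorem 1.1** (Cortier–Dahl–Gicquaud). *The representations $\mathcal H_l$ and $\mathcal W_l$, $l\ge0$, are irreducible. The following are nonzero linear masses on $G_k$.*

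1. *For $l=k-n+1\ge0$, the harmonic mass $\Phi_h:G_k\to\mathcal H_l^*$,*
$$\Phi_h(g)(P)=\int_{\mathbb S^{n-1}}P(1,x)\,\operatorname{tr}^\sigma m(g)\,d\mu^\sigma .$$
2. *For $l=k-n-1\ge0$, the Weyl mass $\Phi_w:G_k\to\mathcal W_l^*$,*
$$\Phi_w(g)(W)=\int_{\mathbb S^{n-1}}\big\langle m(g),\,W_{(1,x)}(e_+,\cdot,e_+,\cdot)\big\rangle\,d\mu^\sigma .$$

*Every nonzero linear mass on $G_k$ with values in an irreducible representation is one of these, followed by an isomorphism of representations. In particular there is none if $k<n-1$.*

The further splitting of the Weyl masses for $n=3$ is recovered in Corollary 4.5.

The heart of the proof is Proposition 4.2. It says that every nonzero finite-dimensional invariant space of weighted symmetric 2-tensors on the sphere contains one of two tensors. In stereographic coordinates they are $\sum dy^a\otimes dy^a$ and $dy^1\otimes dy^2+dy^2\otimes dy^1$. This gives both the classification and the irreducibility, once we know that a polynomial Weyl tensor is determined by the tensor it induces on the light cone. That fact follows from a short divergence computation.

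Several ingredients come from earlier work.

- The definitions, formula (2.2) and the change of variables in Lemma 3.1 are from [5].
- Lemma 2.2 is a special case of [3, Theorem 6.1], and the factorization in Proposition 2.3 goes back to [4]. We include proofs and claim no novelty for the statements.
- It is classical that finite-dimensional subrepresentations of a principal series are controlled by the vectors fixed by a nilpotent subgroup; see Wallach [10] and Lepowsky–Wallach [9]. The reduction to the south pole in [5] and our Proposition 4.2 are both forms of this principle.
- The description of conformal tensors on the light cone goes back to Dirac [7]. Eastwood [8] uses it for a related finite-dimensional space, the conformal Killing tensors; see also [2].
- The irreducibility of $\mathcal W_l$ is also known in higher spin theory [6], where it is obtained from Young diagrams.

Besides basic facts on Sobolev spaces, we use two classical results: Liouville's theorem and the conformal transformation law of the Schouten tensor. Both are stated where they are needed.

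### 1.3. Outline of the paper

Section 2 defines linear masses and shows how the mass aspect tensor changes with the chart. Section 3 transfers the problem to the light cone and dualizes it. Section 4 contains the classification. Appendix A proves that restriction to the light cone is injective on $\mathcal H_l$ and $\mathcal W_l$.

## 2. Preliminaries and basic definitions

### 2.1. Hyperbolic space

We use the unit ball of $(\mathbb R^n,\delta)$ with the metric $b=\rho^{-2}\delta$, where $\rho=(1-|x|^2)/2$. Each $A\in O_\uparrow(n,1)$ acts by an isometry $\bar A$ of $b$, which is a Möbius transformation of the closed ball. Thus
$$\rho\circ\bar A=\Omega_A\,\rho,\qquad \bar A^*\delta=\Omega_A^2\,\delta \tag{2.1}$$
for a smooth positive function $\Omega_A$ on the closed ball. On $\mathbb S^{n-1}$, the map $\bar A$ is the action of $A$ on the null rays $\mathbb R_+e_+(x)$.

Liouville's theorem states that, for $n\ge3$, every conformal diffeomorphism of $\mathbb S^{n-1}$ is the restriction of $\bar A$ for a unique $A\in O_\uparrow(n,1)$.

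### 2.2. Asymptotically hyperbolic metrics

**Definition 2.1.** The set $G_k$ consists of the germs of metrics $g$, defined on collars $\{0<\rho\le\varepsilon\}$, such that
$$\bar g:=\rho^2g=\delta+\rho^k\gamma$$
with $\gamma$ smooth up to $\mathbb S^{n-1}$. The *mass aspect tensor* of $g$ is the tensor on $\mathbb S^{n-1}$ given by
$$m(g)=\gamma|_{T\mathbb S^{n-1}}+\tfrac1k\,\gamma(x,x)\,\sigma. \tag{2.2}$$
The metric is *transverse* if $\gamma(x,\cdot)=0$. An *asymptotic isometry* of $g$ is a germ at infinity of a diffeomorphism $\Psi$ with $\Psi_*g\in G_k$. Being a germ at infinity includes the requirement that $\Psi$ and $\Psi^{-1}$ send points tending to the sphere to points tending to the sphere.

For a transverse metric, $m(g)$ is simply the leading coefficient of $g-b$. Every smooth symmetric 2-tensor $m$ on the sphere occurs: take for $\gamma$ the pullback of $m$ by $x\mapsto x/|x|$.

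**Lemma 2.2.** *An asymptotic isometry extends smoothly to $\mathbb S^{n-1}$, as does its inverse. Along the sphere its differential is conformal for $\delta$.*

*Proof.* Let $g=\Psi^*g'$ with $g,g'\in G_k$, and put $w=\rho/(\rho\circ\Psi)$, so that
$$\Psi^*\bar g'=w^{-2}\bar g. \tag{2.3}$$
We work on a small collar $\{0<\rho\le\varepsilon\}$.

*Step 1: $w$, $1/w$ and $d\Psi$ are bounded.* We have $|d\rho|_{\bar g'}\le1+C\rho$ for some $C$. Hence $\tau=-\log\rho+C\rho$ satisfies $|d\tau|_{g'}=(1-C\rho)|d\rho|_{\bar g'}\le1$ near the sphere.

The radial segment from $\{\rho=\varepsilon\}$ to $x$ has $g$-length $-\log\rho(x)+O(1)$. Its image under $\Psi$ has the same $g'$-length and starts in a fixed compact set. Therefore $\tau(\Psi(x))\le-\log\rho(x)+O(1)$, so $w$ is bounded. The same argument for $\Psi^{-1}$ bounds $1/w$. Then (2.3) bounds $d\Psi$.

*Step 2: $dw$ is bounded.* Let $S,S'$ be the Schouten tensors of $\bar g,\bar g'$. They are smooth up to the sphere, so $Z=\Psi^*S'-S$ is bounded. Take norms and covariant derivatives with respect to $\bar g$. The Schouten tensor of $w^{-2}\bar g$ is $S+w^{-1}\nabla^2w-\frac12w^{-2}|dw|^2\bar g$ (see [1, Theorem 1.159]). So (2.3) gives
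$$\nabla^2w=\frac{|dw|^2}{2w}\,\bar g+wZ. \tag{2.4}$$
For $\chi=|dw|^2/w$ this yields $d\chi=2Z(\nabla w,\cdot)$, whence $|d\chi|\le C'\sqrt\chi$. Thus $\sqrt{1+\chi}$ has bounded gradient, and it is bounded on the collar.

*Step 3: all derivatives are bounded.* Let $\hat\Gamma$ and $\Gamma'$ be the Christoffel symbols of $w^{-2}\bar g$ and $\bar g'$. By (2.3),
$$\partial_i\partial_j\Psi^a=\hat\Gamma^c_{ij}\,\partial_c\Psi^a-\Gamma'^a_{bc}(\Psi)\,\partial_i\Psi^b\,\partial_j\Psi^c .$$
Together with (2.4), this expresses the second derivatives of $(\Psi,w)$ as smooth functions of $(x,\Psi,w,d\Psi,dw)$. By Steps 1 and 2, these arguments stay in a compact set on which the functions are smooth. Differentiating repeatedly bounds all derivatives of $\Psi$ and $w$, so both extend smoothly. The same applies to $\Psi^{-1}$.

Finally, $\bar g=\bar g'=\delta$ along the sphere, so (2.3) gives conformality. ∎

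By Liouville's theorem, $\Psi$ agrees on the sphere with $\bar A$ for a unique $A\in O_\uparrow(n,1)$. We write $\pi(\Psi)=A$.

**Proposition 2.3.** *For every $A\in O_\uparrow(n,1)$, pullback by $\bar A$ preserves $G_k$. If $g=\Psi^*g'$ with $g,g'\in G_k$ and $A=\pi(\Psi)$, then $\Psi=\bar A\circ\Theta$ with $\Theta(x)=x+O(\rho^{k+1})$, and*
$$m(g)=\Omega_A^{k-2}\,\bar A^*m(g'). \tag{2.5}$$

*Proof.* Write $\bar g'=\delta+\rho^k\gamma'$. By (2.1),
$$\rho^2\bar A^*g'=\delta+\rho^k\,\Omega_A^{k-2}\bar A^*\gamma',$$
so $\bar A^*g'\in G_k$. On the sphere, $d\bar A$ sends the unit normal $x$ to $\Omega_A\bar A(x)$, and $\bar A^*\sigma=\Omega_A^2\sigma$. Hence both terms of (2.2) obey (2.5) when $\Psi=\bar A$.

Replacing $g'$ by $\bar A^*g'$, we may now assume that $\Psi=\Theta$ fixes the sphere pointwise. Along the sphere, $d\Theta$ is conformal, is the identity on tangent vectors, and preserves the inward side. So it is the identity. We can therefore write
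$$\Theta(x)=x+\rho^{j+1}v(x)$$
with $v$ smooth up to the sphere, at first for $j=1$. For any $j\ge1$, such an expression gives
$$\frac{\rho\circ\Theta}{\rho}=1-\rho^j\langle x,v\rangle+O(\rho^{j+1}),\qquad d\Theta=\mathrm{Id}-(j+1)\rho^j\langle x,\cdot\rangle v+O(\rho^{j+1}).$$
Inserting this in $\bar g=(\rho/\rho\circ\Theta)^2\,\Theta^*\bar g'$, we get
$$\bar g=\bar g'+\rho^jB+O(\rho^{j+1}),\qquad B=2\langle x,v\rangle\delta-(j+1)(x\otimes v+v\otimes x).$$
On the sphere, for $u\perp x$,
$$B(x,x)=-2j\langle x,v\rangle,\qquad B(x,u)=-(j+1)\langle v,u\rangle,\qquad B|_{T\mathbb S^{n-1}}=2\langle x,v\rangle\sigma .$$

If $j<k$, then $B$ vanishes on the sphere. So does $v$, and we may increase $j$ by one. We thus reach $j=k$, where $\gamma=\gamma'+B$ on the sphere. Since then $B|_{T\mathbb S^{n-1}}+\frac1kB(x,x)\sigma=0$, we conclude that $m(g)=m(g')$. ∎

### 2.3. Linear masses at infinity

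**Definition 2.4.** Let $V$ be a finite-dimensional representation of $O_\uparrow(n,1)$. A *linear mass* is a map $\Phi:G_k\to V$ with the following two properties.

1. $\Phi(g)=\phi(m(g))$, where $\phi$ is linear and continuous for the $C^\infty$ topology.
2. $\Phi(\Psi_*g)=\pi(\Psi)\cdot\Phi(g)$ for all $g\in G_k$ and all asymptotic isometries $\Psi$ of $g$.

**Remark 2.5.** In [5], the map $\phi$ is applied to the leading coefficient of a transverse metric $\Theta_*g$, where $\Theta=\mathrm{id}+O(\rho^{k+1})$. By Proposition 2.3 that coefficient is $m(g)$, and our $\pi$ is the one used there. So the two definitions agree, and we never need to construct the transverse gauge.

## 3. Action of hyperbolic isometries on mass aspect tensors

The factor $\Omega_A^{k-2}$ in (2.5) disappears when tensors are lifted to the light cone. We use this lift to construct the two families, and then to turn an arbitrary mass into a finite-dimensional space of smooth tensors.

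### 3.1. Tensors on the light cone

Let $\mathcal C\subset\mathbb R^{n,1}$ be the future light cone without its vertex, and let $X$ be the position vector. Then $T_X\mathcal C=X^\perp$. Given orthonormal vectors $u_1,\dots,u_{n-1}\in X^\perp$, let $Y$ be the null vector orthogonal to them with $\eta(X,Y)=1$. Then
$$\eta^{-1}=X\otimes Y+Y\otimes X+\sum_a u_a\otimes u_a. \tag{3.1}$$

For an integer $p$, let $\mathcal D_p$ be the space of smooth symmetric 2-tensors $T$ on $\mathcal C$ such that $T(X,\cdot)=0$ and pullback by $X\mapsto\lambda X$ multiplies $T$ by $\lambda^p$. The Lorentz group acts on $\mathcal D_p$. For any smooth map $s$ into $\mathcal C$ and any positive function $f$, these two conditions give
$$(fs)^*T=f^p\,s^*T. \tag{3.2}$$

Pullback by $e_+$ identifies $\mathcal D_p$ with the smooth symmetric 2-tensors on $\mathbb S^{n-1}$. For example, $\eta|_{\mathcal C}\in\mathcal D_2$ corresponds to $\sigma$. We have $A\circ e_+=f\cdot(e_+\circ\bar A)$ for some $f>0$, and (3.2) applied to $\eta|_{\mathcal C}$ shows that $f=\Omega_A^{-1}$. On the sphere, the action on $\mathcal D_p$ therefore reads
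$$A^*T=\Omega_A^{-p}\,\bar A^*T. \tag{3.3}$$

Comparing with (2.5), we see that *linear masses are exactly the continuous equivariant linear maps $\phi:\mathcal D_{2-k}\to V$.*

**Lemma 3.1.** *Let $p=k-n+3$. The pairing*
$$(m,T)=\int_{\mathbb S^{n-1}}\langle m,T\rangle\,d\mu^\sigma$$
*between $\mathcal D_{2-k}$ and $\mathcal D_p$ is invariant.*

*Proof.* Since $\bar A^*\sigma=\Omega_A^2\sigma$, we have
$$\bar A^*\big(\langle m,T\rangle\,d\mu^\sigma\big)=\Omega_A^{n-5}\langle\bar A^*m,\bar A^*T\rangle\,d\mu^\sigma .$$
As $n-5=(k-2)-p$, this equals $\langle A^*m,A^*T\rangle\,d\mu^\sigma$ by (3.3). ∎

### 3.2. The two families

For $P\in\mathcal H_l$ and $W\in\mathcal W_l$, set
$$T_P=P\,\eta|_{\mathcal C}\in\mathcal D_{l+2},\qquad T_W=W(X,\cdot,X,\cdot)|_{T\mathcal C}\in\mathcal D_{l+4}.$$
Both maps are clearly equivariant. The tensor $T_P$ is pure trace. The tensor $T_W$ is trace-free, because (3.1) gives $\sum_aW(X,u_a,X,u_a)=0$.

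The formulas of Theorem 1.1 read
$$\Phi_h(g)(P)=(m(g),T_P),\qquad \Phi_w(g)(W)=(m(g),T_W),$$
and in each case the stated value of $l$ is the one for which the degree is $p=k-n+3$. By Lemma 3.1, $\Phi_h$ and $\Phi_w$ are linear masses.

### 3.3. Intertwining operators

**Lemma 3.2.** *Let $\phi:\mathcal D_{2-k}\to V$ be linear, continuous and equivariant, and let $p=k-n+3$. There is an equivariant linear map $V^*\to\mathcal D_p$, $\lambda\mapsto T_\lambda$, such that $\lambda(\phi(m))=(m,T_\lambda)$.*

*Proof.* The formula defines $T_\lambda$ as a tensor-valued distribution on the sphere. The $T_\lambda$ form a finite-dimensional space $E$, which therefore lies in some Sobolev space $H^s$.

The space $E$ is invariant under rotations, hence under Lie derivatives along the rotation vector fields. These fields span every tangent space of the sphere, so $E\subset H^{s+1}$. By induction, $E$ consists of smooth tensors. Equivariance follows from Lemma 3.1. ∎

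## 4. Classification of linear masses at infinity

It remains to find the finite-dimensional invariant subspaces of $\mathcal D_p$. We pass to stereographic coordinates, show that each such subspace contains a constant tensor, and deduce the theorem.

### 4.1. Stereographic coordinates

Define $q:\mathbb R^{n-1}\to\mathcal C$ by
$$q(y)=\Big(\frac{1+|y|^2}{2},\ \frac{1-|y|^2}{2},\ y\Big).$$
Its image meets every ray of $\mathcal C$ but one, so $T\mapsto q^*T$ is injective on $\mathcal D_p$. We use two kinds of Lorentz transformations.

*Similarities.* Let $s$ be a similarity of $\mathbb R^{n-1}$ with ratio $\lambda$. The components of $q$ form a basis of the span of $1,y^1,\dots,y^{n-1},|y|^2$, and composition with $s$ preserves this span. So there is a linear map $A$ with $A\circ q=\lambda^{-1}\,q\circ s$. It lies in $O_\uparrow(n,1)$, because $\eta(q(y),q(y'))=-\frac12|y-y'|^2$. By (3.2),
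$$q^*A^*T=\lambda^{-p}\,s^*q^*T. \tag{4.1}$$

*The inversion.* Let $I$ be the reflection $X^1\mapsto-X^1$, and let $\iota(y)=y/|y|^2$. Then $I\circ q=|y|^2\,q\circ\iota$, so
$$q^*I^*T=|y|^{2p}\,\iota^*q^*T\qquad\text{for }y\neq0. \tag{4.2}$$

The two constant tensors that matter are
$$\delta_0=q^*\eta=\sum_a dy^a\otimes dy^a,\qquad \kappa=dy^1\otimes dy^2+dy^2\otimes dy^1 .$$

**Lemma 4.1.** *For every $l\ge0$ there are $P_0\in\mathcal H_l$ and $W_0\in\mathcal W_l$ with $q^*T_{P_0}=\delta_0$ and $q^*T_{W_0}=\kappa$.*

*Proof.* Let $f=X^0+X^1$ and $F_a=df\wedge dX^a$ for $a=2,3$. Take the plane waves
$$P_0=f^l,\qquad W_0=f^l\,(F_2\otimes F_3+F_3\otimes F_2).$$
The covector $df$ is null, and $df,dX^2,dX^3$ are mutually orthogonal. Hence $\Box P_0=0$ and $W_0$ is trace-free. The first Bianchi identity holds because $F_2\wedge F_3=0$, and the second because $f^lF_a$ is closed.

Finally $f\circ q=1$, so $F_a(X,\cdot)=f\,dX^a-X^a\,df$ pulls back to $dy^{a-1}$. ∎

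### 4.2. Finite-dimensional invariant subspaces

**Proposition 4.2.** *Let $E\subset\mathcal D_p$ be a nonzero finite-dimensional invariant subspace. Then at least one of the following holds:*

- *$\delta_0\in q^*E$ and $p\ge2$;*
- *$\kappa\in q^*E$ and $p\ge4$.*

*Proof.* By (4.1), $q^*E$ is invariant under all similarities.

*Step 1: $q^*E$ contains a nonzero constant tensor.* Differentiating translations and dilations, we see that $q^*E$ is stable under the operators $\partial_a$ and $\mathsf e=\sum y^a\partial_a$, acting on components. In the complexification of $q^*E$, choose an eigenvector $c$ of $\mathsf e$ whose eigenvalue has least real part. Since $\mathsf e\,\partial_a=\partial_a(\mathsf e-1)$, each $\partial_ac$ must vanish. So $c$ is constant. Over $\mathbb R$, replace $c$ by its real or imaginary part.

*Step 2: $q^*E$ contains $\delta_0$ or $\kappa$.* Suppose that $c$ is not a multiple of $\delta_0$. Then $c(u,u')\ne0$ for some orthonormal pair $u,u'$. After an orthogonal transformation we may assume $c_{12}\neq0$. If $s_a$ changes the sign of $y^a$, then
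$$(1-s_1^*)(1-s_2^*)\,c=4c_{12}\,\kappa .$$

*Step 3: the bound on $p$.* The right-hand side of (4.2) must extend smoothly across $y=0$, because the left-hand side does.

If $q^*T=\delta_0$, the right-hand side is $|y|^{2p-4}\delta_0$. Hence $p\ge2$.

If $q^*T=\kappa$, its $(1,1)$-component is
$$-4\,|y|^{2p-8}R(y),\qquad R(y)=y^1y^2\big(|y|^2-2(y^1)^2\big).$$
A homogeneous function that is smooth at the origin is a polynomial. So if $p<4$, then $|y|^2$ divides $R$. This is impossible, since $R$ does not vanish at the complex point $(1,i,0,\dots,0)$. ∎

### 4.3. Proof of the main theorem

**Proposition 4.3.** *The representations $\mathcal H_l$ and $\mathcal W_l$ are irreducible.*

*Proof.* The maps $P\mapsto T_P$ and $W\mapsto T_W$ are injective, by Proposition A.3.

Let $U\subset\mathcal W_l$ be a nonzero invariant subspace, and let $E$ be its image in $\mathcal D_{l+4}$. The elements of $q^*E$ are trace-free, so Proposition 4.2 gives $\kappa\in q^*E$. By injectivity, $W_0\in U$. Likewise every nonzero invariant subspace of $\mathcal H_l$ contains $P_0$, since its image consists of pure trace tensors.

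So two nonzero invariant subspaces always meet, and it suffices to find invariant complements. Taking $l$ derivatives embeds $\mathcal H_l$ and $\mathcal W_l$ equivariantly in tensor powers of $(\mathbb R^{n+1})^*$. Give these their standard Euclidean or Hermitian inner product. The group $O_\uparrow(n,1)$ is closed under matrix transposition, so the orthogonal complement of an invariant subspace is invariant. ∎

*Proof of Theorem 1.1.* We have shown that $\mathcal H_l$ and $\mathcal W_l$ are irreducible, and that $\Phi_h$ and $\Phi_w$ are linear masses. These masses are nonzero by Lemma 4.1.

Let $\Phi=\phi\circ m$ be a nonzero linear mass with values in an irreducible representation $V$, and put $p=k-n+3$. The map $V^*\to\mathcal D_p$ of Lemma 3.2 is nonzero. It is therefore an isomorphism onto an irreducible subspace $E$. By Proposition 4.2 and Lemma 4.1, one of the following holds:

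- $l=p-2=k-n+1\ge0$, and $E$ contains $T_{P_0}$ with $P_0\in\mathcal H_l$;
- $l=p-4=k-n-1\ge0$, and $E$ contains $T_{W_0}$ with $W_0\in\mathcal W_l$.

In the first case, $E$ and the image of $\mathcal H_l$ are irreducible and intersect nontrivially, so they coincide. This gives an isomorphism $M:V^*\to\mathcal H_l$ with $T_\lambda=T_{M\lambda}$. Then
$$\lambda(\Phi(g))=(m(g),T_{M\lambda})=\Phi_h(g)(M\lambda),$$
that is, $\Phi=M^*\circ\Phi_h$. In the second case the same argument gives $\Phi=M^*\circ\Phi_w$. ∎

**Remark 4.4.** The vectors fixed by the translations in (4.1) correspond to constant tensors. They form a line in $\mathcal H_l$, and a space of dimension at least two in $\mathcal W_{l'}$. So the two families have no representation in common. Since irreducibility holds over $\mathbb C$, Schur's lemma then shows that a linear mass on $G_k$ with a given irreducible target is unique up to a scalar.

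### 4.4. The 3-dimensional case

Let $n=3$, take complex scalars, and let $J$ be the complex structure of $\mathbb S^2$ for which $z=y^1+iy^2$ is holomorphic. Define $\Phi_{w,\pm}$ by the formula for $\Phi_w$, with $W(e_+,(\mathrm{Id}\mp iJ)\,\cdot,e_+,\cdot)$ in the integrand.

**Corollary 4.5.** *Under $SO_\uparrow(3,1)$, the space $\mathcal W_l$ is the sum of two inequivalent irreducible representations $\mathcal W_l^\pm$, which are exchanged by reflections. The form $\Phi_{w,\pm}(g)$ equals $2\Phi_w(g)$ on $\mathcal W_l^\pm$ and vanishes on $\mathcal W_l^\mp$.*

*Proof.* Identify $\mathcal W_l$ with its image $E\subset\mathcal D_{l+4}$. The space $q^*E$ contains all rotations of $\kappa$, hence $dz^2$ and $d\bar z^2$. Let $E^+$ and $E^-$ be the spans of the $SO_\uparrow(3,1)$-orbits of the corresponding elements of $E$.

This group acts holomorphically on $\mathbb S^2$, so $E^+$ and $E^-$ consist of tensors of types $(2,0)$ and $(0,2)$. The reflection $s_2$ exchanges them. If $U\subset E^+$ is nonzero and $SO_\uparrow(3,1)$-invariant, then $U\oplus s_2^*U$ is $O_\uparrow(3,1)$-invariant, so it equals $E$. Hence $E=E^+\oplus E^-$, with irreducible summands.

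The summands are inequivalent because rotations act by different characters on their translation-fixed lines $\mathbb C\,dz^2$ and $\mathbb C\,d\bar z^2$. The last assertion follows from $dz\circ J=i\,dz$. ∎

## Appendix A. Restriction to the light cone

This appendix does not depend on Section 4.

### A.1. Harmonic polynomials

We first recall a classical fact.

**Lemma A.1.** *If $P\in\mathcal H_l$ vanishes on $\mathcal C$, then $P=0$.*

*Proof.* Let $Q=\eta(X,X)$ and $\vec X=(X^1,\dots,X^n)$. Divide $P$ by $Q$ as polynomials in $X^0$. The remainder has degree at most one in $X^0$. By homogeneity it vanishes at both $X^0=\pm|\vec X|$, so it is zero.

If $P\ne0$, we can thus write $P=Q^jR$, where $j\ge1$ and $R$ is homogeneous of some degree $r$ and not divisible by $Q$. But
$$0=\Box P=2j\,(2j+2r+n-1)\,Q^{j-1}R+Q^j\,\Box R,$$
so $Q$ divides $R$, a contradiction. ∎

### A.2. Polynomial Weyl tensors

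The tensor $T_W$ records only the components of $W(X,\cdot,X,\cdot)$ tangent to the cone. The next lemma recovers the others, one slot at a time.

**Lemma A.2.** *Let $\omega$ be a 1-form on $\mathbb R^{n,1}$ with homogeneous polynomial coefficients of degree $r$, such that $\omega(X)=0$ and $\partial^\mu\omega_\mu=0$ everywhere. If $\omega$ vanishes on $T\mathcal C$, then all its coefficients vanish on $\mathcal C$.*

*Proof.* Along $\mathcal C$ we have $\omega=c\,\eta(X,\cdot)$ for a smooth function $c$. We compute the divergence at a point of $\mathcal C$ using (3.1).

- Homogeneity gives $(\partial_X\omega)(Y)=rc$.
- Differentiating $\omega(X)=0$ gives $(\partial_Y\omega)(X)=-\omega(Y)=-c$.
- Each $u_a$ is tangent to $\mathcal C$, so $(\partial_{u_a}\omega)(u_a)=(\partial_{u_a}c)\,\eta(X,u_a)+c=c$.

Hence $0=\partial^\mu\omega_\mu=(r+n-2)\,c$, and $c=0$. ∎

**Proposition A.3.** *The maps $P\mapsto T_P$ on $\mathcal H_l$ and $W\mapsto T_W$ on $\mathcal W_l$ are injective.*

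*Proof.* The first assertion is Lemma A.1. For the second, let $W\in\mathcal W_l$ and set
$$h_{\nu\beta}=X^\mu X^\alpha W_{\mu\nu\alpha\beta}.$$
Contracting the second Bianchi identity gives $\partial^\alpha W_{\mu\nu\alpha\beta}=0$. Taking the divergence of the same identity then gives $\Box W=0$. Since $W$ is trace-free, the symmetric tensor $h$ satisfies
$$h(X,\cdot)=0,\qquad \partial^\nu h_{\nu\beta}=0,\qquad \Box h=0 .$$
Suppose that $T_W=0$, that is, $h$ vanishes on $T\mathcal C\times T\mathcal C$.

*Step 1: $h=0$.* For $a\in\mathfrak{so}(n,1)$, the vector $aX$ lies in $X^\perp$. The form $\omega=h(\cdot,aX)$ is divergence-free, because $h$ is symmetric and divergence-free and $a$ is skew. So Lemma A.2 applies, and $h(\cdot,aX)=0$ on $\mathcal C$.

The vectors $aX$ fill $X^\perp$. Hence, for every constant vector $v$, the form $h(v,\cdot)$ vanishes on $T\mathcal C$. A second application of Lemma A.2 shows that all components of $h$ vanish on $\mathcal C$. They are wave-harmonic, so $h=0$ by Lemma A.1.

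*Step 2: $W=0$.* We use the familiar radial gauge argument. If $F$ is a closed 2-form with homogeneous coefficients of degree $r$, Cartan's formula gives $(r+2)F=d(i_XF)$. So $i_XF=0$ implies $F=0$.

For fixed $\nu$, regard $U_{\nu\alpha\beta}=X^\mu W_{\mu\nu\alpha\beta}$ as a 2-form in $\alpha,\beta$. We have
$$\partial_\lambda U_{\nu\alpha\beta}=W_{\lambda\nu\alpha\beta}+X^\mu\partial_\lambda W_{\mu\nu\alpha\beta},$$
and the two Bianchi identities show that the cyclic sum over $\lambda,\alpha,\beta$ vanishes. So this 2-form is closed. Its contraction with $X$ is $h_{\nu\beta}=0$, hence $U=0$.

For fixed $\alpha,\beta$, the 2-form $W_{\mu\nu\alpha\beta}$ in $\mu,\nu$ is closed, and its contraction with $X$ is $U_{\nu\alpha\beta}=0$. Hence $W=0$. ∎
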